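\documentclass[hidelinks,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[left=3cm, right=3cm, bottom=4cm]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OR}{\mathbb{O}}
\newcommand{\OOR}{\overline{\mathbb{O}}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\mathcal{T}}

\begin{document}

\title{Slow Cylindrical Cascades and Baire Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correa and Pujals showed that there is a dense supply of transitive cylindrical cascades whose generalized entropy is positive but as slow as desired. We give a short, self-contained proof based on Baire's theorem. It needs no Diophantine approximation, no infinite series, no inductive choice of constants and no transitivity criterion. The same proof gives smooth and real analytic examples.
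\end{abstract}

\maketitle

\section{Introduction.}

A basic way to compare dynamical systems is to count the orbit segments of length $n$ that can be told apart at a given resolution. Topological entropy keeps only the exponential rate of this count. The generalized entropy of Correa and Pujals \cite{CoPu23} keeps its whole order of growth. Their main construction, Theorem 5 in \cite{CoPu23}, shows that this order can be nontrivial and yet lie below any prescribed scale, even for transitive diffeomorphisms of a surface. The purpose of this note is to give a simpler proof of that theorem.

We first recall the definitions. For non-decreasing sequences $a,b$ of positive numbers, write $[a(n)]\leq [b(n)]$ if $a/b$ is bounded, and identify $a$ with $b$ when both inequalities hold. The classes form the partially ordered set $\OR$ of \emph{orders of growth}. Its least element, denoted by $0$, is the class of the bounded sequences. Let $\OOR$ be the Dedekind--MacNeille completion of $\OR$. It is a complete lattice containing $\OR$, and by construction each of its elements is the supremum of the elements of $\OR$ below it.

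Given a continuous map $f$ of a metric space, put
\[d_n(z,w)=\max_{0\leq j\leq n} d(f^j(z),f^j(w)).\]
For a nonempty compact set $K$, let $g_{f,K,\epsilon}(n)$ be the least number of closed $d_n$-balls of radius $\epsilon$, centered in $K$, that cover $K$. The \emph{generalized entropy} of $f$ is
\[o(f)=\sup_{K,\,\epsilon>0}\,[g_{f,K,\epsilon}(n)]\in\OOR.\]
We call $f$ \emph{transitive} if for all nonempty open sets $U,V$ there is $n\geq 1$ with $f^n(U)\cap V\neq\emptyset$. On the spaces below, this is equivalent to having a dense forward orbit.

Let $S^1=\R/\Z$. A \emph{cylindrical cascade} is a map of $S^1\times\R$ given by
\[f(x,y)=(x+\alpha,\,y+\varphi(x)),\qquad \alpha\in S^1,\quad \varphi\in C^1(S^1,\R).\]
We identify $f$ with the pair $(\alpha,\varphi)$, so the set $\Cy$ of cascades is the complete metric space $S^1\times C^1(S^1,\R)$. Let $\Cy_0$ be the closed subset on which $\int\varphi=0$. Each cascade $f$ projects to a diffeomorphism $\bar f$ of the torus $\T^2=S^1\times S^1$.

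\begin{mainthm}\label{Main}
Let $o\in\OOR$ with $o>0$.
\begin{enumerate}
\item The cascades $f$ that are transitive on $S^1\times\R$ and satisfy $0<o(f)\leq o$ form a dense subset of $\Cy_0$.
\item The cascades $f$ for which $\bar f$ is transitive on $\T^2$ and $0<o(f)=o(\bar f)\leq o$ form a dense subset of $\Cy$.
\end{enumerate}
\end{mainthm}

The statement in \cite{CoPu23} leaves two points implicit. The first is the hypothesis $o>0$, which is plainly necessary. The second is that it asserts density in $\Cy$, while allowing the cascades to be viewed on either the cylinder or the torus. On the torus, this is item (2). On the cylinder, $\Cy$ must be replaced by $\Cy_0$, because every transitive cascade lies in $\Cy_0$. Indeed, transitivity forces $\alpha$ to be irrational, and then Weyl's equidistribution theorem shows that every orbit drifts vertically with average speed $\int\varphi$. Thus Theorem \ref{Main} gives the largest possible density in both settings.

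Let us review the previous works. The proof in \cite{CoPu23} takes $\varphi$ to be a cosine series whose frequencies are the continued fraction denominators of $\alpha$. It bounds the Weyl sums of each term in two ranges of time, adds these bounds, and chooses amplitudes and denominators inductively. A separate lower estimate shows that $o(f)>0$, and transitivity then comes from a theorem of Gottschalk and Hedlund \cite{GoHe55}.

Related skew products had appeared before. Improving a result of Polterovich \cite{Po03}, Borichev \cite{Bo04} constructed real analytic ones on $\T^2$ for which the derivatives of the iterates are unbounded but grow arbitrarily slowly. Cantat and Paris-Romaskevich \cite[Theorem 7.5]{CaPR21}, varying a classical construction of Furstenberg, obtained an analytic skew product that has zero polynomial entropy and is not equicontinuous. In other settings, Banerjee, Kunde and Wei \cite{BaKuWe21} computed the slow entropy of some Anosov--Katok diffeomorphisms, and Corr\^ea and Lacerda \cite{CoLa26} realized prescribed orders, at least linear, by minimal homeomorphisms of continua.

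Our proof uses the approximation by conjugation of Anosov and Katok \cite{AnKa70}, in the Baire category form due to Fathi and Herman \cite{FaHe77}. The step of changing the conjugacy at a rational angle is theirs, and the idea of bounding $o(f)$ through the derivatives of the Weyl sums is in \cite{CoPu23}. What we add is the choice of the Baire space. We keep only those conjugates of rotations that already obey the desired bound on the derivatives, with strict inequality. For a fixed conjugacy, all but finitely many of these inequalities hold automatically, so the bound survives a small change of angle (Lemma \ref{Open}). This remark replaces the estimates and the induction. Baire's theorem then gives transitivity directly, and $o(f)>0$ is a consequence of it.

Apart from Baire's theorem, the proof uses only the density of the orbits of an irrational rotation and the density of trigonometric polynomials in $C^1(S^1,\R)$.

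The note is organized as follows. In section \ref{Ent} we give the elementary facts about $o(f)$ that we need. In section \ref{Casc} we construct the cascades and prove Theorem \ref{Main}.

\section{Generalized Entropy of a Cascade.}\label{Ent}

We use the maximum metric on the cylinder and on the torus. We write $|x-x'|$ for the distance in $S^1$ and $\|\cdot\|$ for the supremum norm. For $f=(\alpha,\varphi)$, the Weyl sums $S_n\varphi(x)=\sum_{j=0}^{n-1}\varphi(x+j\alpha)$ give
\[f^n(x,y)=(x+n\alpha,\,y+S_n\varphi(x)).\]
Hence
\begin{equation}\label{Dist}
d_n\big((x,y),(x',y')\big)=\max\Big\{|x-x'|,\ \max_{0\leq j\leq n}|y-y'+S_j\varphi(x)-S_j\varphi(x')|\Big\}.
\end{equation}
In particular, adding a constant to $\varphi$ changes neither $d_n$ nor $o(f)$.

\subsection{Upper and lower bounds for \texorpdfstring{$o(f)$}{o(f)}.}

\begin{lemma}\label{Bounds}
Let $f=(\alpha,\varphi)$ be a cascade.
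\begin{enumerate}
\item If $a$ is a positive non-decreasing sequence and $\|S_n\varphi'\|\leq a(n)$ for all $n\geq1$, then $o(f)\leq[a(n)]$.
\item If $f\in\Cy_0$ is transitive, then $o(f)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the mean value theorem, the distance \eqref{Dist} is at most
\[(1+a(n))\,|x-x'|+|y-y'|.\]
Fix $\epsilon>0$ and a compact set $K\subset S^1\times[-R,R]$, with $R>0$. Cut $S^1$ into $\lceil 2(1+a(n))/\epsilon\rceil$ equal arcs and $[-R,R]$ into $\lceil 4R/\epsilon\rceil$ equal intervals. The resulting rectangles have $d_n$-diameter at most $\epsilon$. Choosing a point of $K$ in each rectangle that meets $K$, we get $[g_{f,K,\epsilon}(n)]\leq[a(n)]$.

(2) Let $K=S^1\times\{0\}$. The heights of the points of $f^n(K)$ are the values of $S_n\varphi$. This function has zero mean, so its values fill an interval of length at least $\|S_n\varphi\|$. The image under $f^n$ of a $d_n$-ball of radius $1$ has its heights in an interval of length $2$. Therefore $g_{f,K,1}(n)\geq\|S_n\varphi\|/2$. By transitivity, iterates of $\{|y|<1\}$ reach arbitrarily large heights, so $\|S_n\varphi\|$ is unbounded.
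\end{proof}

\subsection{Projection to the torus.}

The next lemma, observed in \cite{CoPu23}, is needed only for item (2) of the theorem.

\begin{lemma}\label{Torus}
Every cascade satisfies $o(\bar f)=o(f)$.
\end{lemma}

\begin{proof}
Let $\pi:S^1\times\R\to\T^2$ be the projection and $\bar d_n$ the dynamical distances of $\bar f$. Since $\pi$ does not increase distances and maps $S^1\times[0,1]$ onto $\T^2$, we have $o(\bar f)\leq o(f)$.

For the converse, note that $L=1+\|\varphi'\|$ is a Lipschitz constant for $f$, and take $\epsilon<1/(2L)$. If $d(z,w)\leq\epsilon$ and $\bar d_n(\pi z,\pi w)\leq\epsilon$, then $d_n(z,w)\leq\epsilon$. This follows by induction on the iterate: two points at distance at most $\epsilon$ have images at distance less than $1/2$, and $\pi$ preserves such distances.

So if $\bar d_n$-balls of radius $\epsilon$ cover $\T^2$, the $d_n$-balls of radius $\epsilon$ around all the lifts of their centers cover the cylinder. For each center, at most $2R+2$ of these balls meet a given compact set $K\subset S^1\times[-R,R]$. Moving their centers into $K$ and doubling the radius, we obtain $g_{f,K,2\epsilon}(n)\leq(2R+2)\,g_{\bar f,\T^2,\epsilon}(n)$. As this holds for all small $\epsilon$, we conclude that $o(f)\leq o(\bar f)$.
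\end{proof}

\section{Slow Transitive Cascades.}\label{Casc}

\subsection{Slow conjugates of rotations.}

For $\alpha\in S^1$ and a real trigonometric polynomial $u$, consider the cascade
\[f_{\alpha,u}(x,y)=\big(x+\alpha,\ y+u(x+\alpha)-u(x)\big).\]
It belongs to $\Cy_0$ and depends continuously on $\alpha$. It leaves the graph of $u$ invariant and acts on it as the rotation by $\alpha$. Its Weyl sums telescope, so
\begin{equation}\label{Tele}
\|S_n\varphi'\|=\|u'(\cdot+n\alpha)-u'\|\leq 2\|u'\|.
\end{equation}

Fix a positive sequence $a(n)\to\infty$. Let $\Ad$ be the set of cascades $f=(\alpha,\varphi)$ that can be written as $f_{\alpha,u}$ for some $u$ and that satisfy
\begin{equation}\label{Slow}
\|S_n\varphi'\|<a(n)\qquad\text{for all }n\geq1.
\end{equation}
Note that \eqref{Slow} is a condition on the map $f$, and does not depend on which $u$ represents it.

\begin{lemma}\label{Open}
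For each $u$ and each open set $\W\subset\Cy$, the set of angles $\alpha$ with $f_{\alpha,u}\in\Ad\cap\W$ is open.
\end{lemma}

\begin{proof}
By \eqref{Tele}, the $n$-th inequality in \eqref{Slow} holds for every $\alpha$ as soon as $a(n)>2\|u'\|$. Only finitely many inequalities remain. Each of them is an open condition on $\alpha$, and so is $f_{\alpha,u}\in\W$.
\end{proof}

\subsection{Transitivity.}

Let $\overline{\Ad}$ be the closure of $\Ad$ in $\Cy$. For each $n$, the norm $\|S_n\varphi'\|$ depends continuously on $(\alpha,\varphi)$. Hence every map in $\overline{\Ad}$ lies in $\Cy_0$ and satisfies $\|S_n\varphi'\|\leq a(n)$ for all $n\geq 1$.

\begin{prop}\label{Baire}
The maps $f\in\overline{\Ad}$ such that $f^s$ is transitive for every $s\geq1$ are dense in $\overline{\Ad}$.
\end{prop}

\begin{proof}
For $s\geq1$ and nonempty open sets $U,V\subset S^1\times\R$, let
\[\Tr(s,U,V)=\{f\in\overline{\Ad}:\ f^{sn}(U)\cap V\neq\emptyset\text{ for some }n\geq1\}.\]
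This set is open in the complete metric space $\overline{\Ad}$. It suffices to show that it is dense. The proposition then follows from Baire's theorem, by intersecting over all $s$ and all $U,V$ in a countable basis.

Let $\W\subset\Cy$ be an open set that meets $\overline{\Ad}$. It contains some $f_{\alpha,u}\in\Ad$. By Lemma \ref{Open}, there is a rational angle $p/q$ with $f_{p/q,u}\in\Ad\cap\W$.

Choose $(x_0,y_0)\in U$ and $(x_1,y_1)\in V$ with $\cos 2\pi q(x_1-x_0)\neq1$. Then there are $A,B\in\R$ such that the graph of
\[w(x)=u(x)+A+B\cos 2\pi q(x-x_0)\]
passes through both points. Since $w-u$ has period $1/q$, the map has not changed:
\[f_{p/q,w}=f_{p/q,u}\in\Ad\cap\W.\]

By Lemma \ref{Open}, now applied to $w$, there is an irrational angle $\beta$ with $f=f_{\beta,w}\in\Ad\cap\W$. On the graph of $w$, the map $f^s$ is the irrational rotation by $s\beta$. So the forward $f^s$-orbit of $(x_0,y_0)$ accumulates at $(x_1,y_1)$, and $f\in\Tr(s,U,V)\cap\W$.
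\end{proof}

\subsection{Density - proof of Theorem \ref{Main}.}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $o>0$ is the supremum of the elements of $\OR$ below it, there is an unbounded positive non-decreasing sequence $b$ with $[b(n)]\leq o$.

(1) Any nonempty open subset $\W$ of $\Cy_0$ contains a cascade $(\alpha,\psi)$ with $\alpha$ irrational and $\psi(x)=\sum_{0<|k|\leq N}c_ke^{2\pi ikx}$. This cascade is $f_{\alpha,u}$ for the real trigonometric polynomial
\[u(x)=\sum_{0<|k|\leq N}\frac{c_k}{e^{2\pi ik\alpha}-1}\,e^{2\pi ikx}.\]
Define $\Ad$ using the sequence $a(n)=Mb(n)$, where $Mb(1)>2\|u'\|$. Then $f_{\alpha,u}\in\Ad$ by \eqref{Tele}. By Proposition \ref{Baire}, there is $f\in\overline{\Ad}\cap\W$ all of whose positive powers are transitive. Lemma \ref{Bounds} gives
\[0<o(f)\leq[a(n)]=[b(n)]\leq o.\]

(2) Consider the cascades $h=(\alpha,\varphi+r/s)$, where $f=(\alpha,\varphi)$ is one of the maps just found, $r\in\Z$ and $s\geq1$. They are dense in $\Cy$, because the maps $f$ are dense in $\Cy_0$. Since $h^s$ and $f^s$ differ by the vertical translation by the integer $r$, we have $\bar h^s=\bar f^s$. This map is transitive, being a projection of $f^s$, and so $\bar h$ is transitive. Finally, Lemma \ref{Torus} and \eqref{Dist} give $o(\bar h)=o(h)=o(f)$.
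\end{proof}

\subsection{A final remark on regularity.}

The proof uses only three properties of $C^1(S^1,\R)$: it is a Fr\'echet space, its topology is at least as fine as the $C^1$ topology, and it contains the trigonometric polynomials as a dense subspace. In any space with these properties, $\alpha\mapsto f_{\alpha,u}$ is continuous, because the functions $u(\cdot+\alpha)-u$ stay in a finite dimensional subspace. Therefore Theorem \ref{Main} holds, with the same proof, for $C^r$ cascades in the $C^r$ topology, for $1\leq r\leq\infty$. It also holds for cascades in which $\varphi$ extends to an entire function, with the topology of locally uniform convergence in the complex plane.

\begin{thebibliography}{99}

\bibitem{AnKa70}
D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}. Transactions of the Moscow Mathematical Society, Volume 23, (1970), 1-35.

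\bibitem{BaKuWe21}
S. Banerjee, P. Kunde and D. Wei, \emph{Slow entropy for some Anosov-Katok diffeomorphisms}. arXiv: 2109.08602.

\bibitem{Bo04}
A. Borichev, \emph{Slow area-preserving diffeomorphisms of the torus}. Israel Journal of Mathematics, Volume 141, (2004). arXiv: math/0304199.

\bibitem{CaPR21}
S. Cantat and O. Paris-Romaskevich, \emph{Automorphisms of compact K\"ahler manifolds with slow dynamics}. arXiv: 2002.03615.

\bibitem{CoLa26}
H. Corr\^ea and G. Lacerda, \emph{Minimal dynamics with polynomial and intermediate complexity}. arXiv: 2611.13420.

\bibitem{CoPu23}
J. Correa and E. R. Pujals, \emph{Orders of growth and generalized entropy}. Journal of the Institute of Mathematics of Jussieu, Volume 22, (2023). Numbering as in arXiv: 2003.01257.

\bibitem{FaHe77}
A. Fathi and M. R. Herman, \emph{Existence de diff\'eomorphismes minimaux}. Ast\'erisque, Volume 49, (1977), 37-59.

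\bibitem{GoHe55}
W. Gottschalk and G. Hedlund, \emph{Topological Dynamics}. American Mathematical Society Colloquium Publications, Volume 36, (1955).

\bibitem{Po03}
L. Polterovich, \emph{Slow symplectic maps, continued fractions, and related stories}. Symplectic and Contact Topology: Interactions and Perspectives. Fields Institute Communications, Volume 35, (2003), 165-173.

\end{thebibliography}
\end{document}
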